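\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PxP}{\CP^1\times\CP^1}
\newcommand{\Bl}[1]{\CP^2\# #1\overline{\CP^2}}
\newcommand{\del}{\partial}
\newcommand{\M}{\mathcal{M}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[Monotone Lagrangian tori in del Pezzo surfaces]
{A short proof that del Pezzo surfaces contain infinitely many monotone
Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

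\begin{abstract}
We give a short proof of the theorem of Vianna, completed by Pascaleff--Tonkonog,
that every monotone del Pezzo surface contains infinitely many symplectomorphism
classes of monotone Lagrangian tori. The tori are central fibres of almost toric
fibrations. We show that each edge of the base polygon accounts for exactly one
holomorphic disk through a point, by integrating an explicit semipositive
$2$-form. A convexity argument shows that mutations make the boundary classes of
these disks arbitrarily far apart. All ten surfaces are treated at once, without
neck-stretching, orbifold curves, Floer theory, displacement energy or Markov
equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

By a \emph{del Pezzo surface} we mean one of the manifolds $\PxP$ and $\Bl{k}$,
$0\le k\le 8$, with a monotone symplectic form. Two Lagrangians in it are in the
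same \emph{symplectomorphism class} when some symplectomorphism of the surface
carries the first onto the second.

Vianna found infinitely many such classes of monotone tori in $\CP^2$
\cite{Vi16}, and then in all del Pezzo surfaces other than $\Bl{2}$
\cite[Theorem~1.1]{Vi17}. His tori are fibres of almost toric fibrations, and he
told them apart by the boundary classes of their Maslov index $2$ holomorphic
disks. To find these classes he stretched the neck and studied curves in a
limiting toric orbifold. Pascaleff and Tonkonog \cite{PT} gave a second proof,
which includes $\Bl{2}$, by establishing a wall-crossing formula in Floer theory.
Later approaches are discussed in Section~\ref{sec:relating}.

Our purpose is to give a simpler proof of the full statement.

\begin{thm}[Vianna; Pascaleff--Tonkonog for $\Bl{2}$]\label{thm:main}
Every del Pezzo surface contains infinitely many symplectomorphism classes of
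monotone Lagrangian tori.
\end{thm}

We keep Vianna's tori and the disk count that he used. An almost toric fibration
is encoded by a polygon $P$, and the monotone torus $L_P$ is the fibre over the
origin. The proof has two steps.

The first is that the primitive normal $v$ of any edge of $P$ is the boundary
class of a family of disks with count one (Theorem~\ref{thm:disk}). The disks are
easy to see, as they lie over a segment joining the origin to the edge. The
difficulty is to exclude other disks with the same boundary class. For this we
change $\omega$ near the segment to a closed form $\eta$ that gives these disks
area zero and is still nonnegative on complex lines. Any competing disk has
$\eta$-area zero by Stokes' theorem. It is therefore tangent to the degenerate
directions of $\eta$, and this forces it to be one of the disks we began with. The
argument takes place in a single toric chart and does not involve the singular
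fibres.

The second step is that mutations make the difference of two adjacent normals
arbitrarily divisible (Proposition~\ref{prp:growth}). If $P\neq -P$, then some
vertex $p$ has $-p\notin P$, and mutating at $p$ increases the lattice perimeter
of the dual polygon. If $P=-P$, then any mutation destroys the symmetry.

Apart from textbook facts, we quote three results, all of which are also
background in \cite{Vi17}: the invariance of the disk count
(Theorem~\ref{thm:count}), Symington's construction of almost toric fibrations
(Theorem~\ref{thm:sym}), and the classification of monotone symplectic
$4$-manifolds (Theorem~\ref{thm:class}). No result proved in \cite{Vi16,Vi17} is
used.

The paper is arranged in the following way. Section~\ref{sec:term} fixes
terminology. Section~\ref{sec:atf} associates a monotone torus to a polygon and
lists one polygon for each del Pezzo surface. Section~\ref{sec:mut} deals with
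mutations. In Section~\ref{sec:proof} we count the disks and prove
Theorem~\ref{thm:main}. Section~\ref{sec:relating} compares the proof with earlier
ones and records where its ingredients come from.

\section{Terminology}\label{sec:term}

\subsection{Polygons}

The \emph{lattice length} of a nonzero element of a lattice is the largest integer
dividing it. The element is \emph{primitive} if its lattice length is $1$.

Let $P\subset\R^2$ be a compact convex polygon with $0$ in its interior. Suppose
that each edge lies on a line $\langle v,x\rangle=-1$ with $v\in\Z^2$ primitive.
We call $v$ the \emph{normal} of the edge. The normals are the vertices of the
dual polygon $Q$, and
\[
P=\{x:\langle v,x\rangle\ge-1\text{ for all }v\in Q\}.
\]
Every rational point $p\in\del P$ can be written uniquely as $p=w/h_p$, with
$w\in\Z^2$ primitive and $h_p>0$. We call $h_p$ the \emph{height} of $p$. It is an
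integer, because $h_p=-\langle v,w\rangle$ for the normal $v$ of an edge through
$p$.

\begin{dfn}\label{dfn:adm}
Such a polygon $P$ is \emph{admissible} if, at each vertex $p$, the normals $v,v'$
of the two edges through $p$ are such that
\[
v-v'\text{ has lattice length }n_ph_p\quad\text{for some integer }n_p\ge1 .
\]
We call $n_p$ the \emph{multiplicity} of $p$. We set $n_p=0$ at rational points of
$\del P$ that are not vertices, and define
\[
N(P)=\sum_p n_p,\qquad \ell(P)=\sum_p n_ph_p .
\]
\end{dfn}

In terms of $Q$, the condition says that the lattice length of each edge is a
multiple of its lattice distance from $0$, and $\ell(P)$ is the lattice perimeter.

There is also a description by slopes. Given a vertex $p$, apply an element of
$SL(2,\Z)$ so that $p=(0,1/h_p)$. We call the resulting coordinates $(x_1,x_2)$
\emph{adapted} to $p$. The normals to the left and right of $p$ are $(a,-h_p)$ and
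$(a-m,-h_p)$, where $m$ is the lattice length of their difference. The edges have
slopes $a/h_p$ and $(a-m)/h_p$. So the condition at $p$ says that
\begin{equation}\label{eq:slope}
\text{the slope of $\del P$ drops at $p$ by an integer, namely $n_p$.}
\end{equation}
For $j\in\Z$ we use the piecewise linear map
\[
\tau_j(x_1,x_2)=\bigl(x_1,\;x_2+j\max(x_1,0)\bigr).
\]
It agrees with an element of $SL(2,\Z)$ on each half-plane $\pm x_1\ge0$, and
$\tau_i\circ\tau_j=\tau_{i+j}$. By \eqref{eq:slope}, $\tau_{n_p}$ straightens
$\del P$ at $p$.

\subsection{Disk counts}

Let $L$ be a Lagrangian torus in a closed symplectic $4$-manifold $(X,\omega)$. We
normalise monotonicity to mean $\omega=\mu/2$ on $H_2(X,L)$, where $\mu$ is the
Maslov class. Let $J$ be a compatible almost complex structure and let
$0\ne\gamma\in H_1(L;\Z)$. We write $\M(\gamma,J)$ for the space of
$J$-holomorphic disks $u\colon(\D,\del\D)\to(X,L)$ of Maslov index $2$ and boundary
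class $\gamma$, with one marked boundary point, modulo reparametrisation.

\begin{thm}[\cite{EP,Laz}; see also {\cite[Section~6.1]{Vi14}}]\label{thm:count}
Let $L$ be monotone. If all disks in $\M(\gamma,J)$ are regular, as they are for
generic $J$, then $\M(\gamma,J)$ is a closed surface. The degree
$\nu_L(\gamma)\in\Z/2$ of the evaluation map $\M(\gamma,J)\to L$ is the same for
all such $J$.
\end{thm}

By Gromov compactness, the set
\[
S(L)=\{\gamma\in H_1(L;\Z)\setminus\{0\}:\nu_L(\gamma)=1\}
\]
is finite. A symplectomorphism $\phi$ induces a lattice isomorphism
$H_1(L;\Z)\to H_1(\phi(L);\Z)$ taking $S(L)$ to $S(\phi(L))$. Hence the following
number is finite and depends only on the symplectomorphism class of $L$.

\begin{dfn}\label{dfn:delta}
Let $\delta(L)$ be the largest lattice length of a difference of two distinct
elements of $S(L)$, or $0$ if there are no two such elements.
\end{dfn}

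\section{Almost toric fibrations of del Pezzo surfaces}\label{sec:atf}

\subsection{The fibration of an admissible polygon}

We use almost toric fibrations as in \cite{Sym,Ev}. The base is an integral affine
surface with finitely many singular points, called nodes. The fibre is a
once-pinched torus over a node, a Lagrangian torus over any other interior point,
and a circle over a straight part of the boundary. A \emph{nodal slide} moves a
node along its monodromy-invariant line. A \emph{nodal trade} replaces a smooth
toric corner by a node.

\begin{thm}[{\cite[Theorem~5.2, Corollary~5.4, Proposition~6.2,
Theorem~6.5]{Sym}}]\label{thm:sym}
Let $B$ be a closed disk with an integral affine structure with nodes, whose
boundary is locally modelled on that of the standard quadrant. Then $B$ is the base
of an almost toric fibration of a closed symplectic $4$-manifold. Up to
symplectomorphism this manifold is determined by $B$, and it is unchanged by nodal
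slides and nodal trades.
\end{thm}

An admissible polygon $P$ gives such a base $B_P$. For each vertex $p$, place $n_p$
distinct nodes on the open segment $(0,p)$. Call the closed segment from the
innermost of them to $p$ a \emph{cut}. Off the cuts, use the standard affine
structure of $\R^2$. At a point of the cut that is not a node, use the chart
$\tau_j$ in coordinates adapted to $p$, where $j$ is the number of nodes between
that point and $0$. This is the standard model at each node, and the boundary is
straight at $p$ by \eqref{eq:slope}. Theorem~\ref{thm:sym} gives a fibration
\[
F\colon X_P\to B_P,\qquad\text{and we put}\quad L_P=F^{-1}(0).
\]
The torus $L_P$ is defined using any one choice of nodes and fibration. The choice
will not matter.

The complement of the cuts is star-shaped, and over it $F$ is the standard toric
fibration. That is, there are angles $\theta_1,\theta_2\in\R/\Z$ with
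\[
\omega=dx_1\wedge d\theta_1+dx_2\wedge d\theta_2,
\]
and the circles of direction $v$ are collapsed over the edge with normal $v$. The
angles identify $H_1(L_P;\Z)$ with $\Z^2$.

\begin{lem}\label{lem:mon}
The torus $L_P$ is monotone, $[\omega]=c_1(X_P)$, and $\chi(X_P)=N(P)$.
\end{lem}

\begin{proof}
Write $X=X_P$ and $L=L_P$, and let $\Sigma=F^{-1}(\del B_P)$, an embedded torus.
Over a segment from $0$ to an interior point of an edge with normal $v$, the
circles of direction $v$ sweep out a standard toric disk. It has area $1$ and
Maslov index $2$, and it meets $\Sigma$ once, transversely. Since $\Sigma$ is
connected, this disk and the image of $H_2(X\setminus\Sigma,L)$ generate
$H_2(X,L)$. We check that $\mu$ and $\omega$ both vanish on
$H_2(X\setminus\Sigma,L)$.

Away from the finitely many pinch points, the fibres define a Lagrangian
distribution on $X\setminus\Sigma$ which is tangent to $L$. A relative $2$-cycle
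can be chosen to miss those points, so its Maslov index is zero.

Up to homotopy, $X\setminus\Sigma$ is obtained from $L$ by attaching one vanishing
thimble for each node. Consider a node on $(0,p)$, in coordinates adapted to $p$.
The function $x_1$ is preserved by all the charts $\tau_j$. Near $F^{-1}([0,p))$,
the Hamiltonian $x_1\circ F$ generates a circle action whose fixed points are the
pinch points and whose other orbits are vanishing cycles. The thimble can be taken
to be the orbit of a path in $\{x_1\circ F=0\}$ running from $L$ to the pinch
point and missing the other pinch points. A union of orbits of this kind is
isotropic, so it has area zero.

Thus $\omega=\mu/2$ on $H_2(X,L)$, and on closed cycles this gives
$[\omega]=c_1$. Finally, each pinched fibre has Euler characteristic $1$, and all
other fibres have Euler characteristic $0$.
\end{proof}

\subsection{One polygon for each surface}

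The next theorem rests on work of Gromov, Taubes, McDuff, Li--Liu and Ohta--Ono.

\begin{thm}[\cite{OO,McD}; see the survey \cite{Sal}]\label{thm:class}
A closed connected symplectic $4$-manifold with $[\omega]=c_1$ is diffeomorphic to
$\PxP$ or to $\Bl{k}$ with $0\le k\le8$. Two such symplectic manifolds are
symplectomorphic if they are diffeomorphic.
\end{thm}

\begin{prp}\label{prp:seed}
After rescaling its symplectic form, every del Pezzo surface is symplectomorphic to
$X_P$ for some admissible polygon $P$.
\end{prp}

\begin{proof}
The table lists ten polygons $Q$ by their vertices, which are primitive. The other
columns give the lattice lengths $n_ph_p$ of the edges of $Q$, their lattice
distances $h_p$ from $0$, and $N=\sum n_p$.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l|r}
surface & vertices of $Q$ & lengths & distances & $N$\\ \hline
$\CP^2$ & $(1,0),(0,1),(-1,-1)$ & all $1$ & all $1$ & $3$\\
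$\PxP$ & $\pm(1,0),\pm(0,1)$ & all $1$ & all $1$ & $4$\\
$\Bl{}$ & $(1,0),(1,1),(0,1),(-1,-1)$ & all $1$ & all $1$ & $4$\\
$\Bl{2}$ & $\pm(1,0),\pm(0,1),(1,1)$ & all $1$ & all $1$ & $5$\\
$\Bl{3}$ & $\pm(1,0),\pm(0,1),\pm(1,1)$ & all $1$ & all $1$ & $6$\\
$\Bl{4}$ & $(1,0),(0,1),(-1,1),(-1,-1),(1,-1)$ & $1,1,2,2,1$ & all $1$ & $7$\\
$\Bl{5}$ & $\pm(1,1),\pm(1,-1)$ & all $2$ & all $1$ & $8$\\
$\Bl{6}$ & $(-1,-1),(2,-1),(-1,2)$ & all $3$ & all $1$ & $9$\\
$\Bl{7}$ & $(-1,-1),(3,-1),(-1,3)$ & all $4$ & $1,2,1$ & $10$\\
$\Bl{8}$ & $(-1,-2),(5,-2),(-1,4)$ & all $6$ & $2,3,1$ & $11$
\end{tabular}
\end{center}
Each length is a multiple of the corresponding distance, so the dual polygons $P$
are admissible. By Lemma~\ref{lem:mon} and Theorem~\ref{thm:class}, $X_P$ is a del
Pezzo surface with Euler characteristic $N$. This identifies it unless $N=4$. In
those two rows, $P$ is the moment polygon of the toric surface named in the table,
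and $B_P$ is the result of a nodal trade at each corner.
\end{proof}

\section{Mutations of polygons}\label{sec:mut}

\begin{dfn}
The \emph{mutation} of an admissible polygon $P$ at a vertex $p$ is
$P'=\tau_{n_p}(P)$, in coordinates adapted to $p$.
\end{dfn}

\begin{lem}\label{lem:mut}
Let $P'$ be the mutation of $P$ at $p$, and let $q$ be the other point where the
line through $0$ and $p$ meets $\del P$. Then $P'$ is admissible, $q$ is a vertex
of $P'$, and $p$ is not. Moreover $X_{P'}$ is symplectomorphic to $X_P$, and
\begin{equation}\label{eq:change}
N(P')=N(P),\qquad \ell(P')=\ell(P)+n_p(h_q-h_p).
\end{equation}
\end{lem}

\begin{proof}
In adapted coordinates, $p=(0,1/h_p)$ and $q=(0,-1/h_q)$. The polygon $P$ is the
region between the graph of a convex function $f_-$ and that of a concave function
$f_+$, over an interval around $0$. At $x_1=0$ the slope of $f_+$ drops by $n_p$,
and the slope of $f_-$ rises by $n_q\ge0$.

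The mutation adds $n_p\max(x_1,0)$ to both functions. The new $f_+$ is concave and
has no corner at $0$. The new $f_-$ is convex, and its slope rises by $n_p+n_q$ at
$0$. So $P'$ is convex. On each side of the vertical axis we have applied an
element of $SL(2,\Z)$. Hence all edges still lie on lines $\langle v,x\rangle=-1$
with $v$ primitive, and the vertices off the axis keep their heights and
multiplicities. By \eqref{eq:slope}, $P'$ is admissible, with multiplicity $0$ at
$p$ and $n_p+n_q$ at $q$. This gives \eqref{eq:change}.

Now consider the bases. At a point of the vertical axis that is not a node, a chart
of $B_P$ is $\tau_j$, where
\[
j=\#\{\text{nodes on the axis below the point}\}-n_q .
\]
Below the origin this holds because conjugating $\tau_i$ by $-\mathrm{id}$ gives
$\tau_{-i}$, up to an integral linear shear. Moving the nodes along the axis, with
the charts given by the same rule, is a sequence of nodal slides. Move the $n_p$
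upper nodes to just below $0$, and take $\tau_{n_p}$ as new coordinates. Since
$\tau_j=\tau_{j-n_p}\circ\tau_{n_p}$, the rule now has $n_p+n_q$ in place of $n_q$.
The resulting base is $B_{P'}$, so $X_{P'}\cong X_P$ by Theorem~\ref{thm:sym}.
\end{proof}

\begin{prp}\label{prp:growth}
Every admissible polygon $P_0$ begins a sequence of mutations $P_0,P_1,P_2,\dots$
with $\ell(P_i)\to\infty$.
\end{prp}

\begin{proof}
Suppose first that $P\neq-P$. Then some vertex $p$ has $-p\notin P$. Otherwise
convexity would give $-P\subset P$, and hence $-P=P$. For this vertex the opposite
boundary point $q$ is closer to $0$ than $p$ is, so $h_q>h_p$. By
\eqref{eq:change}, mutating at $p$ increases the integer $\ell$.

Suppose now that $P=-P$, and mutate at any vertex $p$. Then $q=-p$, so $\ell$ is
unchanged. The new polygon has $-p$ as a vertex but not $p$, so it falls under the
first case.

Following these two rules, $\ell$ never decreases, and it increases at least once
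in any two consecutive steps.
\end{proof}

\section{Infinitely many tori}\label{sec:proof}

\subsection{The disks of an edge}

\begin{thm}\label{thm:disk}
Let $P$ be admissible and let $v$ be the normal of an edge of $P$. Then
$\nu_{L_P}(v)=1$.
\end{thm}

\begin{proof}
Write $X=X_P$ and $L=L_P$. After applying an element of $SL(2,\Z)$ we have
$v=(0,1)$, and the edge lies on the line $x_2=-1$. Fix a point $y=(c,-1)$ in the
interior of the edge.

\medskip\noindent\emph{Step 1: coordinates along the segment $[0,y]$.}
Put
\[
s=x_1+cx_2,\qquad t=\theta_1,\qquad \rho=x_2+1,\qquad \psi=\theta_2-c\theta_1 ,
\]
so that
\[
\omega=ds\wedge dt+d\rho\wedge d\psi,\qquad L=\{s=0,\ \rho=1\}.
\]
The segment $[0,y]$ is $\{s=0,\ 0\le\rho\le1\}$, and it misses the cuts. So for
small $\epsilon>0$ the parallelogram $\{|s|<\epsilon,\ 0\le\rho<1+\epsilon\}$ is an
open subset of $P$ that misses the cuts and the other edges. Let $U\subset X$ be
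its preimage, and let $A\subset U$ be the compact set
$\{|s|\le\epsilon/2,\ \rho\le1+\epsilon/2\}$.

The universal cover of $U$ has coordinates $s\in(-\epsilon,\epsilon)$, $t\in\R$ and
$z=\sqrt{\rho/\pi}\,e^{2\pi i\psi}$. The form $d\rho\wedge d\psi$ is the standard
area form of the $z$-plane. The deck group is generated by
\[
(s,t,z)\mapsto(s,\,t+1,\,e^{-2\pi ic}z).
\]

\medskip\noindent\emph{Step 2: the form $\eta$.}
Choose a smooth nonincreasing function $\kappa$ with $\kappa(\rho)=1$ for
$\rho\le1$ and $\kappa(\rho)=0$ for $\rho\ge1+\epsilon/2$. Then
$\lambda=\kappa(\rho)\,\rho\,d\psi$ is a smooth, rotation-invariant, compactly
supported $1$-form on the $z$-plane, and
\[
d\lambda=b\;d\rho\wedge d\psi,\qquad b=\kappa+\rho\kappa'\le1 .
\]
Choose also a smooth function $g\colon\R\to[-1,1]$ with $g(0)=0$ and $g(s)^2=1$ for
$|s|\ge\epsilon/2$. The $1$-form $\alpha=(1-g(s)^2)\lambda$ descends to $U$ and is
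supported in $A$, so it extends by zero to $X$. Set $\eta=\omega-d\alpha$. Outside
$A$ we have $\eta=\omega$, and on $U$
\begin{equation}\label{eq:eta}
\eta=ds\wedge dt+\bigl(1-(1-g^2)b\bigr)\,d\rho\wedge d\psi+2gg'\,ds\wedge\lambda .
\end{equation}

\medskip\noindent\emph{Step 3: an almost complex structure for which $\eta$ is
semipositive.}
Let $K=4\|g'\|\,\|\lambda\|$, where the norms are sup norms, and put
\[
\zeta=Ks+it/K .
\]
In the complex coordinates $(\zeta,z)$ the form $\omega$ is standard and the deck
transformations are holomorphic. These coordinates therefore define a compatible
complex structure on $U$. Let $J$ be a compatible almost complex structure on $X$
that agrees with it near $A$.

Let $\xi=(\xi_1,\xi_2)\in\C^2$ be a tangent vector at a point of $A$, written in
the coordinates $(\zeta,z)$. We evaluate the three terms of \eqref{eq:eta} on
$(\xi,J\xi)$. The first gives $|\xi_1|^2$. The second gives at least
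$g^2|\xi_2|^2$, because $b\le1$ and $1-g^2\ge0$. On each of $\xi$ and $J\xi$ we
have $|ds|\le|\xi_1|/K$ and $|\lambda|\le\|\lambda\|\,|\xi_2|$. So the third term
is at most $|g|\,|\xi_1|\,|\xi_2|$ in absolute value, by the choice of $K$. Hence
\begin{equation}\label{eq:pos}
\eta(\xi,J\xi)\ \ge\ |\xi_1|^2+g^2|\xi_2|^2-|g|\,|\xi_1|\,|\xi_2|\ \ge\
\tfrac12|\xi_1|^2\qquad\text{on }A.
\end{equation}
Outside $A$ we have $\eta(\xi,J\xi)=\omega(\xi,J\xi)>0$ for all $\xi\ne0$.

\medskip\noindent\emph{Step 4: finding all the disks.}
Let $u$ be a $J$-holomorphic disk on $L$ with Maslov index $2$ and boundary class
$\gamma=(\gamma_1,\gamma_2)$. By Lemma~\ref{lem:mon} its $\omega$-area is $1$. On
$L$ we have $\alpha=d\psi$, so Stokes' theorem gives
\begin{equation}\label{eq:stokes}
0\le\int_\D u^*\eta=1-\int_{\del\D}u^*d\psi=1-(\gamma_2-c\gamma_1)
=1+\langle\gamma,y\rangle .
\end{equation}
Now let $\gamma=v$. The right-hand side is zero, so the nonnegative form $u^*\eta$
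vanishes identically.

It follows that $du=0$ wherever $u\notin A$. For a point $a\notin A$, the set
$u^{-1}(a)$ is then open and closed in $\D$. It misses $\del\D$, so it is empty.
Thus $u(\D)\subset A$, and $u$ lifts to a holomorphic map $(u_1,u_2)$ in the
coordinates $(\zeta,z)$. By \eqref{eq:pos}, $du_1=0$. The boundary condition then
shows that $u_1$ is a purely imaginary constant. The function $\sqrt\pi\,u_2$ maps
$\del\D$ to the unit circle with winding number $\int_{\del\D}u^*d\psi=1$, so it is
an automorphism of $\D$. Up to reparametrisation, $u$ is therefore one of the disks
\[
w\mapsto\bigl(it_0/K,\ w/\sqrt\pi\bigr),\qquad t_0\in\R/\Z .
\]

Conversely, these disks are $J$-holomorphic, with Maslov index $2$ and boundary
class $v$. Their boundaries are the circles $\theta_1=t_0$, which foliate $L$. The
linearised operator at each of them is the standard $\bar\del$ on $\C\oplus\C$,
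with boundary conditions $i\R$ and $iw\R$. The two summands have Maslov indices $0$
and $2$, so both are surjective \cite[Appendix~C]{MS}. Hence $\M(v,J)$ is regular
and its evaluation map is a bijection onto $L$. This proves $\nu_L(v)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $X$ be a del Pezzo surface. Rescaling the form changes neither the monotone
tori nor their symplectomorphism classes. So by Proposition~\ref{prp:seed} we may
assume that $X=X_{P_0}$ with $P_0$ admissible. Take the sequence $P_i$ of
Proposition~\ref{prp:growth}. By Lemmas~\ref{lem:mon} and~\ref{lem:mut}, each
$L_{P_i}$ can be regarded as a monotone torus in $X$.

The polygon $P_i$ has at most $N(P_i)=N(P_0)$ vertices, so one of them satisfies
$n_ph_p\ge\ell(P_i)/N(P_0)$. The normals of the two edges through this vertex lie
in $S(L_{P_i})$ by Theorem~\ref{thm:disk}, and their difference has lattice length
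$n_ph_p$. Therefore
\[
\delta(L_{P_i})\ \ge\ \frac{\ell(P_i)}{N(P_0)}\ \longrightarrow\ \infty .
\]
Since $\delta$ is finite and constant on each symplectomorphism class, the tori
$L_{P_i}$ belong to infinitely many classes. \qed

\subsection{The convex hull}

The same computation gives one more fact, which was not needed above.

\begin{cor}\label{cor:hull}
For every admissible $P$, the convex hull of $S(L_P)$ is the dual polygon $Q$.
\end{cor}

\begin{proof}
The vertices of $Q$ lie in $S(L_P)$ by Theorem~\ref{thm:disk}. Conversely, let
$\gamma\in S(L_P)$. Then $\M(\gamma,J)$ is nonempty for every compatible $J$,
because an empty moduli space is regular and has degree $0$. So \eqref{eq:stokes}
gives $\langle\gamma,y\rangle\ge-1$ for every $y$ interior to an edge. By
continuity and convexity this holds for all $y\in P$, which means that
$\gamma\in Q$.
\end{proof}

\section{Relation to other works}\label{sec:relating}

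\subsection{Vianna}

The tori $L_P$, their construction by nodal slides through the monotone fibre, and
the idea of separating them by boundary classes of disks are due to Vianna
\cite{Vi16,Vi17}. For triangles, Theorem~\ref{thm:disk} and
Corollary~\ref{cor:hull} correspond to \cite[Theorem~5.1]{Vi17}. The proof there
uses compactness in symplectic field theory, the classification of disks in toric
orbifolds, and orbifold positivity of intersections. Positivity can fail for other
polygons. This is why $\Bl{}$ needs a separate argument in \cite{Vi17} and
$\Bl{2}$ is left open. The proof of Theorem~\ref{thm:disk} is insensitive to the
shape of $P$. In turn, this lets Proposition~\ref{prp:growth} replace the
construction of triangular diagrams and the study of their Markov-type equations.

\subsection{Pascaleff--Tonkonog, Shelukhin--Tonkonog--Vianna and
Venugopalan--Woodward}

These papers obtain much more information than we do, by heavier methods. In
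\cite{PT} the whole disk potential is computed from a wall-crossing formula, proved
by Floer theory relative to a Donaldson divisor. The Newton polygon of the
potential is identified with the dual of the base polygon in
\cite[Theorem~B]{STV}, using an invariant built from the Fukaya algebra, and in
\cite[Theorem~6.19]{VW}, using tropical degeneration. So the statements of
Theorem~\ref{thm:disk} and Corollary~\ref{cor:hull} are essentially known, and our
contribution is their direct proof.

That proof combines two older ideas. One is Fukaya's trick \cite{Fuk}, used in
\cite[Section~2]{STV}: a small motion of a Lagrangian can be traded for an exact
change of symplectic form that tames the same $J$. The form $\eta$ is a degenerate
limit of such changes, in which the torus has travelled all the way to the edge.
The other is Thurston's device \cite{Th} of rescaling the base of a fibration so
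that cross terms become negligible. It appears here as the constant $K$.

\subsection{Chekanov--Schlenk, Brendel--Hauber--Schmitz and Schmitz}

Exotic tori can also be distinguished by the displacement energies of nearby tori
\cite{CS,BHS}, and Schmitz \cite{Sch} turns this into a general recipe for almost
toric fibres. That method applies to non-monotone tori as well. It requires
Chekanov's lower bound on displacement energy, matching explicit displacements, and
a comparison of nearby fibres across each nodal slide. Our argument examines one
torus at a time and displaces nothing. In particular, it is the same for the
non-toric del Pezzo surfaces as for the toric ones.

\subsection{Kasprzyk--Nill--Prince and Prince}

Mutation of lattice polygons by piecewise linear maps comes from \cite{ACGK}. The
duals of our admissible polygons are the Fano polygons with only $T$-singularities.
Kasprzyk, Nill and Prince \cite{KNP} showed that they form ten mutation classes,
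and the polygons in our table are standard examples. The comparison of opposite
heights in \eqref{eq:change} also underlies their notion of a minimal polygon.
Prince \cite{Pr} proved, using Kronecker subquivers, that heights grow without
bound in a wider class of examples. The central symmetry argument of
Proposition~\ref{prp:growth} is a shortcut for the case needed here.

\end{document}
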